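\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\def\CC{\mathbb C}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\II{\mathcal I}
\def\FF{\mathcal F}
\def\PP{\mathcal P}
\def\ZZ{\mathcal Z}
\def\Tr{\operatorname{Tr}}
\def\SP{\#\mathsf P_1}

\begin{document}

\title[The cost of precision for the free energy]{The cost of precision for the free energy of quantum spin chains: matching bounds at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of computing $k$ bits of the free energy per site of a translation invariant quantum spin chain at a fixed positive temperature. For local dimension $d$ we give an algorithm with running time $(dk)^{O(\sqrt{k/\log k})}$, and prove that this exponent is optimal up to a constant factor under the Exponential Time Hypothesis. For fixed $d$ the running time is $\exp(O(\sqrt k))$, improving the previous bound $\exp(O(\sqrt k\log k))$.

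We also show that the problem can be solved in polynomial time for every fixed $d$ if and only if the same is true of all problems in the unary counting class $\SP$. Indeed there is a single nearest neighbour interaction, with entries $0$ and $-1/4$, whose free energy is a $\SP$-hard real number at every positive rational temperature. Finally, equality of the free energies of two given chains is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

For a Hermitian operator $h$ on $\CC^d\otimes\CC^d$ with $\|h\|\le1$, let
$$
H_{[1,n]}=h_1+\cdots+h_{n-1}
$$
act on $(\CC^d)^{\otimes n}$, where $h_b$ is a copy of $h$ on the sites $b$ and $b+1$. The \emph{free energy} of the infinite chain at inverse temperature $\beta>0$ is
$$
f_\beta(h)=-\lim_{n\to\infty}\frac1{\beta n}\log\Tr e^{-\beta H_{[1,n]}}\,.
$$
If $h$ is diagonal, the free energy is given by the leading eigenvalue of a $d\times d$ matrix, and $k$ bits of it can be computed in time polynomial in $k$. For general $h$ this matrix must be replaced by an infinite dimensional transfer operator, which Araki \cite{araki} used to prove that $f_\beta(h)$ is analytic in $\beta$.

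How the cost of $k$ bits grows with $k$, when $\beta$ is fixed, has been less clear. Diagonalising a chain of length about $2^k$ takes doubly exponential time. For fixed $d$, Kuwahara \& Saito \cite{ks} reduced this to $\exp(O(k))$. Fawzi, Fawzi \& Scalet \cite{ffs} obtained $d^{O(k/\log k)}$ for all $d$, and Scalet \cite{scalet}, using the matrix product operators of \cite{kaa}, obtained $\exp(O(\sqrt k\log k))$ for fixed $d$. Hardness is known when $\beta$ is part of the input \cite{ffs}, as a consequence of the work of Gottesman \& Irani \cite{gi} on ground states. It is also known for the ground energy density of fixed interactions in two dimensions \cite{ai,wc}. At fixed temperature in one dimension, however, no lower bound appears to have been known, and these works leave open whether time polynomial in $k$ suffices.

In this paper we prove upper and lower bounds which have a common explanation. In the Taylor expansion of the partition function, the terms in which $\ell$ consecutive bonds are each used about $\ell$ times have total weight $\exp(-\Theta(\ell^2\log\ell))$. Such terms are therefore visible at precision $2^{-k}$ only when $\ell=O(\sqrt{k/\log k})$. The algorithm discards the invisible terms, and sums the others exactly by cutting the chain at bonds which are seldom used. The lower bounds use the visible terms to perform a computation of $\ell$ sweeps over $\ell$ sites. The difficulty here is that at positive temperature no configuration can be suppressed by an energy penalty, and the malformed configurations contribute vastly more than the computation does. We introduce a class of interactions, called \emph{sweep systems}, whose malformed configurations can be accounted for exactly.

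The resulting algorithm (see Theorem \ref{upper}) runs in time
$$
(dk)^{O(\sqrt{k/\log k})}\quad\text{for all }d,\qquad \exp\big(O(\sqrt k)\big)\quad\text{for fixed }d\,.
$$
Under the Exponential Time Hypothesis the first $O$ cannot be replaced by $o$ (see Theorem \ref{eth}). For fixed $d$, polynomial time algorithms exist for every $d$ if and only if $\SP\subseteq\mathsf{FP}$, and under a unary analogue of the Exponential Time Hypothesis the exponent $\sqrt k$ is optimal up to a factor $\sqrt{\log k}$ (see Theorem \ref{fixed} and Corollary \ref{dichotomy}). The same construction shows that it is undecidable whether $f_\beta(h)=f_\beta(h')$ (see Corollary \ref{undecidable}).

\section{Preliminaries}

Throughout, $\beta>0$ is a fixed rational number. Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on $\beta$ unless other data are declared to be fixed.

\subsection{Partition functions}

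Let $\tau$ be the normalised trace, and $\tau_X$ the normalised partial trace over a finite interval of sites $X$. Write $H_X$ for the sum of the $h_b$ supported in $X$, and set $Z_n=\tau(e^{-\beta H_{[1,n]}})$. Removing one interaction moves each eigenvalue by at most $1$, so
\begin{equation}\label{multiplicative}
e^{-\beta}Z_mZ_n\le Z_{m+n}\le e^{\beta}Z_mZ_n\,.
\end{equation}
By Fekete's lemma $\lambda=\lim Z_n^{1/n}$ exists, and
\begin{equation}\label{fekete}
e^{-\beta}\lambda^n\le Z_n\le e^\beta\lambda^n\,,\qquad f_\beta(h)=-\beta^{-1}\log(d\lambda)\,.
\end{equation}
Since $Z_1=1$, we have $e^{-\beta}\le\lambda\le e^\beta$.

\subsection{The free energy problem}

The input to the \emph{free energy problem} consists of integers $d,k\ge2$ and a Hermitian $d^2\times d^2$ matrix $h$ with entries in $\mathbb Q(i)$ and $\|h\|\le1$. The output is a rational number within $2^{-k}$ of $f_\beta(h)$; we refer to such a number as \emph{$k$ bits} of $f_\beta(h)$. Algorithms are deterministic, and running times are stated up to a factor polynomial in the bit length of $h$.

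\subsection{Complexity hypotheses}

The Exponential Time Hypothesis (ETH, see \cite{ipz}) rules out algorithms which decide $3$-SAT on $n$ variables in time $2^{o(n)}$. We use it through the following result.\footnote{In \cite{lms} the vertices form an $n\times n$ table and the clique must meet every row. Deleting the edges within rows gives the form stated here.}

\begin{lemma}[{Lokshtanov, Marx \& Saurabh \cite[Thm.~2.4]{lms}}]\label{lmslemma}
Under ETH, no algorithm decides in time $n^{o(n)}$ whether a simple graph with $n^2$ vertices has a clique of size $n$.
\end{lemma}

The class $\SP$ consists of the functions $\chi$ such that $\chi(m)$ is the number of accepting paths of a polynomial time nondeterministic multitape Turing machine on the unary input $1^m$. It contains a function which is complete under polynomial time Turing reductions (see \cite{valiant}, and also \cite{bvgs}). We write $\SP\subseteq\mathsf{FP}$ for the assertion that every such $\chi(m)$ is computable in time polynomial in $m$. By padding, this assertion implies $\mathsf E=\mathsf{NE}$, and hence $\mathsf{EXP}=\mathsf{NEXP}$.

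\begin{remark}
Several of our tools have precedents. The approximation of $\lambda$ by $Z_{n+1}/Z_n$ is used in \cite{ks,scalet}. Proposition \ref{ratio} below is essentially \cite[Lem.~1]{scalet}, which rests on \cite{araki,pp}; we include a proof because we need the constants to be independent of $d$. The idea of cutting a product of local terms at a seldom used bond is due to Arad, Kitaev, Landau \& Vazirani \cite{aklv}, and was applied to Gibbs states in \cite{kaa}. Hamiltonians in which a head sweeps along a chain, applying gates as it moves, are familiar from the study of ground states \cite{agik,gi,ai}.
\end{remark}

\section{Expansionals, transfer operators, finite volume bounds}

In this section we reduce the free energy problem to the evaluation of $Z_n$ for $n=O(k)$.

\subsection{Expansionals}

Let $X$ and $Y$ be adjacent finite intervals, with $X$ on the left, and set
$$
F=F_{X,Y}=e^{-\beta H_{X\cup Y}/2}\,e^{\beta(H_X+H_Y)/2}\,.
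$$
For $r\ge1$ define $F^{(r)}$ in the same way, after removing from each of $X$ and $Y$ all but the $r$ sites nearest to the bond which joins them.

\begin{lemma}[Araki \cite{araki}]\label{arakilemma}
There is $G=G(\beta)\ge1$ such that $\|F\|,\|F^{-1}\|\le G$ and $\|F-F^{(r)}\|\le G2^{-r}$.
\end{lemma}
\begin{proof}
Let $H^0=H_X+H_Y$ and $V=H_{X\cup Y}-H^0$. Then $F=F(\beta/2)$, where
$$
F'(s)=-F(s)V(s)\,,\qquad F(0)=1\,,\qquad V(s)=e^{-sH^0}Ve^{sH^0}\,.
$$
Expand $V(s)$ in nested commutators $[h_{b_m},\ldots,[h_{b_1},V]\ldots]$, each of norm at most $2^m$. Such a commutator vanishes unless each $b_i$ lies in, or is adjacent to, the interval of bonds formed by the bond of $V$ and $b_1,\ldots,b_{i-1}$. Let $a_{m,q}$ count the sequences in $\mathbb Z^m$ with this property whose final interval has $q$ bonds. Then $a_{m+1,q}=qa_{m,q}+2a_{m,q-1}$, so
$$
\sum_{m,q}a_{m,q}\,y^q\,\frac{x^m}{m!}=ye^x\exp\big(2y(e^x-1)\big)\,.
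$$
Let $V^{(r)}(s)$ be the analogue of $V(s)$ for the shortened intervals. The terms missing from its expansion all have $q>r$. Taking $x=\beta$ and $y=2$ gives $\|V(s)\|\le C$ and $\|V(s)-V^{(r)}(s)\|\le C2^{-r}$ for $0\le s\le\beta/2$. The result follows from Gr\"onwall's inequality.
\end{proof}

\subsection{Transfer operators}

Write $\omega_X(A)=\tau_X(e^{-\beta H_X}A)/Z_{|X|}$. This is the Gibbs expectation when $A$ acts on $X$, and in general it is a completely positive unital map. The \emph{transfer operator}
$$
\LL Q=\LL_{X,Y}Q=\omega_X(F^*QF)
$$
takes operators on $X\cup Y$ to operators on $Y$, and preserves positivity. For an operator $Q$ on an interval, let $\varepsilon_r(Q)$ be its distance from the operators supported on the first $r$ sites, and define the seminorm $[Q]=\sup_{r\ge1}2^r\varepsilon_r(Q)$.

\begin{lemma}\label{transfer}
The transfer operators have the following properties.
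\begin{itemize}
\item[(a)] $G^{-2}\le\LL1\le G^2$ and $\tau(e^{-\beta H_{X\cup Y}}Q)=Z_{|X|}Z_{|Y|}\,\omega_Y(\LL Q)$.
\item[(b)] $\LL_{X\cup X',Y}=c\,\LL_{X',Y}\LL_{X,X'\cup Y}$ for consecutive intervals $X,X',Y$, where $e^{-\beta}\le c\le e^\beta$.
\item[(c)] $[\LL Q]\le2G^2(\|Q\|+2^{-|X|}[Q])$.
\item[(d)] If $|X|=2r$ and $Q\ge0$, there is a number $t\ge0$ with
$$
G^{-2}t-\eta\le\LL Q\le G^2t+\eta\,,\qquad \eta=2G^22^{-r}(\|Q\|+[Q])\,.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{arakilemma} and $e^{-\beta H_{X\cup Y}}=Fe^{-\beta(H_X+H_Y)}F^*$.

If $E_{X,Y}=e^{-\beta H_{X\cup Y}/2}e^{\beta H_Y/2}$ then $Z_{|X|}\LL Q=\tau_X(E_{X,Y}^*QE_{X,Y})$. Part (b) now follows from (\ref{multiplicative}) and the identity $E_{X\cup X',Y}=E_{X,X'\cup Y}E_{X',Y}$.

For any operator $Q'$, Lemma \ref{arakilemma} gives
\begin{equation}\label{replace}
\big\|\LL Q-\omega_X(F^{(r)*}Q'F^{(r)})\big\|\le2G^22^{-r}\|Q\|+G^2\|Q-Q'\|\,.
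\end{equation}
Taking $Q'$ to be a best approximation to $Q$ on the first $|X|+r$ sites proves (c). For (d), choose $Q'\ge0$ on the first $r$ sites with $\|Q-Q'\|\le2\varepsilon_r(Q)$. Then $Q'$ and $F^{(r)}$ have disjoint supports, so $G^{-2}Q'\le F^{(r)*}Q'F^{(r)}\le G^2Q'$. Now (\ref{replace}) gives (d) with $t=\omega_X(Q')$.
\end{proof}

\subsection{Finite volume bounds}

\begin{prop}\label{ratio}
There are $C,\gamma>0$, depending only on $\beta$, such that $|Z_{n+1}/Z_n-\lambda|\le Ce^{-\gamma n}$ for all $n\ge1$.
\end{prop}
\begin{proof}
Set $K=8e^\beta G^4$ and $\theta=1-G^{-12}/2$. Fix $r$ so large that
$$
2G^22^{-r}(4G^2+K)\le G^{-8}/4\quad\text{and}\quad2^{-2r}K\le G^2\,.
$$
Let $Q$ be a Hermitian operator on $[1,n+1]$ with $\omega_{[1,n+1]}(Q)=0$, and let $A=\|Q\|+[Q]$. Put $U_0=1$ and $Q_0=Q$. For $0<2rs\le n$ let $U_s$ and $Q_s$ be the images of $1$ and $Q$ under $\LL_{[1,2rs],[2rs+1,n+1]}$. By Lemma \ref{transfer}, $G^{-2}\le U_s\le G^2$ and $[U_s]\le2G^2$, while $Q_s$ has zero Gibbs expectation on $[2rs+1,n+1]$. We claim that
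\begin{equation}\label{claim}
-A\theta^sU_s\le Q_s\le A\theta^sU_s\,,\qquad[Q_s]\le KA\theta^s\,.
\end{equation}

This is clear for $s=0$. Suppose it holds for $s$, and rescale so that $A\theta^s=1$. Let $\LL$ be the transfer operator which removes the next $2r$ sites, so that $(U_{s+1},Q_{s+1})=c(\LL U_s,\LL Q_s)$ by (b). Apply (d) to the positive operator $P=U_s\pm Q_s$, for which $\eta\le G^{-8}/4$. The Gibbs expectation of $\LL P$ equals that of $\LL U_s$, so is at least $G^{-4}$. Hence $G^2t+\eta\ge G^{-4}$, and
$$
\LL P\ge G^{-8}-2\eta\ge\tfrac12G^{-8}\ge\tfrac12G^{-12}\LL U_s\,.
$$
Thus $\pm Q_{s+1}\le\theta U_{s+1}$. By (c) we also have
$$
[Q_{s+1}]\le2e^\beta G^2(G^2+2^{-2r}K)\le K/2\le\theta K\,,
$$
which proves (\ref{claim}).

Now let $R_n=\LL_{\{0\},[1,n]}1$. Then $Z_{n+1}/Z_n=\omega_{[1,n]}(R_n)$ by (a), and $\|R_{n+1}-R_n\|\le C2^{-n}$ by Lemma \ref{arakilemma}. We may assume $n\ge4r$. Apply (\ref{claim}) to $Q=R_n-\omega_{[1,n+1]}(R_n)$, for which $A\le C$, taking $s$ maximal such that $m=2rs\le n/2$. The expansionals $F_{[1,m],[m+1,n]}$ and $F_{[1,m],[m+1,n+1]}$ have the same truncation $F^{(n-m)}$, so
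$$
\|\LL_{[1,m],[m+1,n]}Q\|\le\|Q_s\|+C2^{-n/2}\le Ce^{-\gamma n}\,.
$$
By (a), $|\omega_{[1,n]}(Q)|\le Ce^{-\gamma n}$. Therefore $Z_{n+1}/Z_n$ and $Z_{n+2}/Z_{n+1}$ differ by $O(e^{-\gamma n})$. These ratios converge at that rate, and their limit must be $\lambda$.
\end{proof}

\section{Truncated Taylor sums}\label{taylorsection}

In this section we compute $Z_n$ to within $2^{-k}$, where $n\le k$ and $k$ is large in terms of $\beta$. The cost will be expressed using
$$
\Lambda(d,k)=\sqrt{\frac{k\,\log d\,\log(dk)}{\log k}}\,.
$$

\subsection{Retained words}

Let $\ell=2^q$ be the least power of $2$ which is at least $\Lambda(d,k)/\log d$. For a large integer constant $C_0$, set
$$
N=C_0k\,,\qquad j=\left\lceil\frac{C_0k}{\ell\log k}\right\rceil.
$$
Then $\ell=O(\sqrt k)$, so that $\ell\le k$ and $j\ge k^{1/3}$. Moreover
\begin{equation}\label{budget}
\ell\log d+j\log(dk)+(\log k)^2=O(\Lambda(d,k))\,.
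\end{equation}
Let $B=\lceil k/\ell\rceil$, and extend the chain to $B\ell\le2k$ bonds by setting $h_b=0$ for $b\ge n$. This does not change $Z_n$. Divide the bonds into $B$ \emph{blocks} of $\ell$ consecutive bonds.

For a word $w=b_1\cdots b_m$ whose letters are bonds, write $|w|=m$ and $h_w=h_{b_1}\cdots h_{b_m}$. Then
\begin{equation}\label{taylor}
Z_n=\sum_w\frac{(-\beta)^{|w|}}{|w|!}\,\tau(h_w)\,.
\end{equation}

\begin{defn}
A word is \emph{retained} if it has length at most $N$ and contains at most $j\ell$ letters from each block. The \emph{truncated Taylor sum} $S$ is the part of (\ref{taylor}) coming from retained words.
\end{defn}

\begin{lemma}\label{truncation}
If $C_0$ is sufficiently large then $|Z_n-S|\le2^{-k}$.
\end{lemma}
\begin{proof}
We have $|\tau(h_w)|\le1$. The sum of $\beta^{|w|}/|w|!$ over the words which contain each bond $b$ exactly $m_b$ times is $\prod_b\beta^{m_b}/m_b!$. Since $\sum_{m>M}x^m/m!\le e^x(ex/M)^M$, it follows that
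$$
|Z_n-S|\le e^{2\beta k}(2e\beta k/N)^N+ke^{3\beta k}(e\beta/j)^{j\ell}\,.
$$
For large $k$ we have $(e\beta/j)^{j\ell}\le k^{-j\ell/4}\le e^{-C_0k/4}$, and the result follows.
\end{proof}

\subsection{Profiles}

In each block of a retained word some bond occurs at most $j$ times. Recording the multiplicity of every bond would be too expensive, so we locate such a bond by bisection. Pass from the block to the half containing fewer letters of the word, choosing the left half in case of a tie, and repeat. After $q$ steps a single bond $c$ remains, called the \emph{cut}. It occurs at most $j$ times.

\begin{defn}
The \emph{profile} of a retained word in a block consists of the cut $c$, the number of occurrences of $c$, and the number of letters in each of the $q$ discarded intervals.
\end{defn}

The discarded intervals are determined by $c$, and the $q+1$ numbers determine the outcome of every comparison. Consequently the possible profiles can be listed, and a word has a given profile precisely when it has the prescribed $q+1$ letter counts. Each block has at most $\ell(N+1)^{q+1}=\exp(O((\log k)^2))$ profiles.

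\begin{prop}\label{dp}
The truncated Taylor sum can be computed exactly in time $\exp(O(\Lambda(d,k)))$.
\end{prop}
\begin{proof}
Write $h=\sum_{\alpha=1}^{d^2}A_\alpha\otimes E_\alpha$, where the $E_\alpha$ are matrix units. Consider profiles $p_1,\ldots,p_B$ with cuts $c_1<\cdots<c_B$. Add dummy cuts $c_0=0$ and $c_{B+1}=B\ell+1$, which have trivial profiles and never occur as letters. For $0\le i\le B$, the $i^{th}$ \emph{segment} consists of the sites $c_i+1,\ldots,c_{i+1}$. It has at most $2\ell$ sites.

Expand every occurrence of a cut $c_i$ into \emph{labelled letters} $(c_i,\alpha)$, acting by $A_\alpha$ on site $c_i$ and by $E_\alpha$ on site $c_i+1$. For a labelled word, the normalised trace is the product of normalised traces over the segments. The $i^{th}$ factor depends only on the subword of letters in $[c_i,c_{i+1}]$.

The \emph{shadow} of a labelled word in the letters $\le c_i$ is obtained by replacing each letter $<c_i$ by a symbol $*$. We only need shadows of length at most $N$ with at most $j$ labelled letters, and there are at most $(N+1)(Nd^2+1)^j$ of these. For a profile $p_i$ and a shadow $\sigma$, define $X_i(p_i,\sigma)$ to be the sum of the product of the traces over segments $0,\ldots,i-1$. The sum runs over all $p_1,\ldots,p_{i-1}$, and over all labelled words in the letters $\le c_i$ which have shadow $\sigma$ and satisfy the prescribed counts for those letters. We start with $X_0=1$ on the empty shadow and $X_0=0$ on all others, and we end with
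$$
S=\sum_{m=0}^N\frac{(-\beta)^m}{m!}X_{B+1}(p_{B+1},*^m)\,.
$$

A labelled word in the letters $\le c_{i+1}$ is equivalent to a pair $(w,y)$. Here $w$ is its subword of letters $\le c_i$, and $y$ is obtained from the whole word by replacing each letter $<c_i$ by $*$. The only compatibility condition is that deleting the letters $>c_i$ from $y$ gives the shadow of $w$. Hence
\begin{equation}\label{recursion}
X_{i+1}(p',\sigma')=\sum_{p,\sigma}X_i(p,\sigma)\,M_i(p,\sigma;p',\sigma')\,,
\end{equation}
where $M_i$ is the sum of the traces over segment $i$ of all words $y$ such that:
\begin{itemize}
\item[(i)] deleting the letters $>c_i$ gives $\sigma$;
\item[(ii)] replacing the letters $<c_{i+1}$ by $*$ gives $\sigma'$;
\item[(iii)] the counts prescribed by $p$ and $p'$ hold for $c_{i+1}$ and for the at most $2q$ discarded intervals between the two cuts.
\end{itemize}
These conditions can be checked while reading $y$ from left to right, by storing one position in $\sigma$, one in $\sigma'$, and at most $2q+1$ counters. For each of these at most $(N+1)^{2q+3}$ states, store the sum of the operator products on segment $i$ over all prefixes leading to that state. These are matrices of size at most $d^{2\ell}$, and they are computed recursively by appending one letter at a time. The normalised trace at the required final state is $M_i$.

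Evaluating (\ref{recursion}) for all $i$ therefore takes $d^{O(\ell)}(dk)^{O(j)}\exp(O((\log k)^2))$ arithmetic operations. If $D$ is a common denominator for the entries of $h$, then every number in this recursion has denominator dividing $D^Nd^{2k+1}$ and modulus at most $(dk)^{O(N)}$. All numbers thus have polynomial bit length, and the result follows from (\ref{budget}).
\end{proof}

\section{Sweep systems}\label{sweepsection}

In this section we construct the interactions used in the lower bounds, and derive an exact equation for their free energy.

\subsection{The clock}

A \emph{clock symbol} is a pair of integers $[uv]$ with $0\le u\le v\le4$, other than $[00]$, $[04]$ and $[44]$. We call $u$ and $v$ its left and right \emph{levels}. Each of the five pairs with $u\le1$ and $v\ge2$ is a \emph{head}, and comes in two versions $[uv]^\leftarrow$ and $[uv]^\rightarrow$. There are therefore $17$ clock symbols. The \emph{moves} (left, right, advance and turn) are
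\begin{align*}
&(\mathrm l)& [u1]\,[1v]^\leftarrow&\longmapsto[u2]^\leftarrow[2v]&&(u\le1,\ v\ge2)\,,\\
&(\mathrm r)& [u2]^\rightarrow[2v]&\longmapsto[u1]\,[1v]^\rightarrow&&(u\le1,\ v\ge2)\,,\\
&(\mathrm a)& [u3]^\rightarrow[3v]&\longmapsto[u1]\,[1v]^\leftarrow&&(u\le1,\ v\ge3)\,,\\
&(\mathrm t)& [0v]^\leftarrow&\longmapsto[0v]^\rightarrow&&(v=2,3)\,.
\end{align*}

In a word of clock symbols, a bond is \emph{broken} if the two levels which meet there are different. A \emph{piece of type $(n,u,v)$} is a word of length $n$ with no broken bonds, first level $u$ and last level $v$. Its levels are non-decreasing, so it has at most one head, and there are $O(n^2)$ pieces of each type. The types $(n,0,4)$, which occur only for $n\ge2$, are called \emph{complete}.

The broken bonds divide an arbitrary word into pieces. Each move acts within one piece and preserves its type, so this division is preserved as well.

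\begin{lemma}\label{clock}
The moves make the pieces of any given type into a disjoint union of directed paths. The pieces of type $(n,0,4)$ form a single path with $T_n=n(n+1)$ vertices. It runs from the piece containing $[03]^\leftarrow$ to the piece containing $[14]^\rightarrow$, and consists of a turn followed by \emph{rounds} $t=2,\ldots,n$. In round $t$ the head advances from site $t-1$ to site $t$, moves left to site $1$, turns, and moves right to site $t$.
\end{lemma}
\begin{proof}
Inspection of the moves shows that the head symbol determines the only move which can leave a piece, and the only move which can enter it. So each piece has at most one successor and at most one predecessor. Move (a) decreases the number of levels equal to $3$, and the other moves preserve it, so no cycle contains (a). Since only (a) changes $\rightarrow$ to $\leftarrow$, no cycle contains (t). A cycle would therefore consist entirely of left moves or entirely of right moves, which is impossible.

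The $n+1$ successive levels of a complete piece are $0\,1^{i-1}2^{t-i}3^{n-t}4$, where $1\le i\le t\le n$, and its head is at site $i$. With the two directions this gives $n(n+1)$ pieces. The sequence of moves in the statement has length $1+\sum_{t=2}^n2t=n(n+1)-1$, so it visits all of them.
\end{proof}

\subsection{The interaction}

\begin{defn}
A \emph{sweep system} consists of a finite set $\DD$ of \emph{data symbols}, disjoint subsets $\II,\FF\subset\DD$, permutations $g_{\rm l},g_{\rm r},g_{\rm a}$ of $\DD^2$, and a permutation $g_{\rm t}$ of $\DD$. These permutations are its \emph{gates}. The associated \emph{null system} has the same $\DD,\II,\FF$, but its three two-site gates exchange the two symbols, and its one-site gate is the identity.
\end{defn}

The basis states of a site are pairs consisting of a clock symbol and a data symbol, so $d=17|\DD|$. Let $J$ be the two-site partial permutation matrix which performs the moves (l), (r), (a) and applies the corresponding gate to the data. Let $J_{\rm t}$ be the analogous one-site matrix for (t). Let $\Pi$ project onto the \emph{marked} states, namely $([03]^\leftarrow,x)$ with $x\in\II$ and $([14]^\rightarrow,x)$ with $x\in\FF$. The interaction of the sweep system is
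\begin{equation}\label{interaction}
h=-\tfrac14\big(J+J^*+(J_{\rm t}+J_{\rm t}^*+\Pi)\otimes1\big)\,.
\end{equation}
Its entries belong to $\{0,-1/4\}$, and $\|h\|\le(2+1+1)/4=1$.

Let $\Gamma_n$ be the permutation of $\DD^n$ obtained by applying the gates along the complete path of Lemma \ref{clock}. The \emph{counts} of the system are
$$
\nu_n=\#\{x\in\DD^n:\ x_1\in\II,\ (\Gamma_nx)_n\in\FF\}\qquad(n\ge2)\,.
$$
In the null system the symbol $x_1$ travels with the head, so $(\Gamma_nx)_n=x_1$ and all counts vanish.

\subsection{Path weights}

Put $b=\beta/4$. For $\epsilon,\epsilon'\in\{0,1\}$, let $A_{\epsilon\epsilon'}$ be the adjacency matrix of a path with $T_n$ vertices, with its first and last diagonal entries replaced by $\epsilon$ and $\epsilon'$. We regard a diagonal entry $1$ as a loop. Set $\phi_{\epsilon\epsilon'}=\Tr e^{bA_{\epsilon\epsilon'}}$ and
$$
\kappa_n=\phi_{11}-\phi_{10}-\phi_{01}+\phi_{00}\,,\qquad\mu_n=\frac{b^{2T_n}}{(2T_n)!}\,.
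$$

\begin{lemma}\label{weights}
We have $\kappa_n\ge\mu_n\ge\exp(-Cn^2\log n)$. For each fixed $R>0$ and all sufficiently large $n$,
\begin{equation}\label{tail}
\sum_{m>n}\kappa_mR^m\le n^{-7n}\mu_n\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $T=T_n$. By inclusion and exclusion, $\kappa_n=\sum_mc_mb^m/m!$, where $c_m$ counts the closed walks of length $m$ which use both loops. Thus $c_m=0$ for $m<2T$ and $c_{2T}\ge1$, which gives the lower bounds.

Every such walk is a cyclic shift of one which begins with the left loop. The latter is determined by a word in the three steps left, right and loop, and this word contains the subsequence
$$
\text{loop},\ \text{right}^{T-1},\ \text{loop},\ \text{left}^{T-1}\,.
$$
Hence $c_m\le m\binom m{2T}3^{m-2T}$, and summation gives $\kappa_n\le(2T+3b)e^{3b}\mu_n$. Since $2T_{n+1}-2T_n=4n+4$, we have $\mu_{n+1}/\mu_n\le(b/(2n^2))^{4n+4}$. Therefore $\kappa_{n+1}\le C^nn^{-8n}\mu_n$. For large $n$ it follows that the sum in (\ref{tail}) is at most twice its first term, and (\ref{tail}) holds.
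\end{proof}

\subsection{The free energy equation}

Let $\widetilde H_n$ be obtained from $H_{[1,n]}$ by adding the one-site term of (\ref{interaction}) at site $n$. Put $\widetilde Z_n=\tau(e^{-\beta\widetilde H_n})$ and $\widetilde Z_0=1$. These numbers satisfy (\ref{multiplicative}) and (\ref{fekete}), with the same $\lambda$ as before. Define
$$
\ZZ(z)=\sum_{n\ge0}\widetilde Z_nz^n\,,\qquad\Delta(z)=\sum_{n\ge2}\kappa_n\nu_n(z/d)^n\,.
$$
Since $\nu_n\le d^n$, the function $\Delta$ is entire. We write $h_0$, $\lambda_0$ and $\ZZ_0$ for the interaction, growth rate and generating function of the null system.

\begin{prop}\label{renewal}
As formal power series,
\begin{equation}\label{renewaleq}
\ZZ=\sum_{i\ge0}\Delta^i\ZZ_0^{i+1}\,.
\end{equation}
For a fixed sweep system, $\kappa_n$ and the $n^{th}$ coefficient of $\ZZ_0$ can be computed to within $2^{-k}$ in time polynomial in $n$ and $k$.
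\end{prop}
\begin{proof}
The matrix $-4\widetilde H_n$ is the adjacency matrix of a graph on basis states, with an edge for each move and a loop for each marked site. It preserves the types of the pieces, and acts on different pieces independently. Let $W(m,u,v)$ be the trace of $e^{-\beta\widetilde H_m}$ over the basis states whose clock word is a piece of type $(m,u,v)$. Then
\begin{equation}\label{pieces}
\widetilde Z_n=d^{-n}\sum\prod_iW(n_i,u_i,v_i)\,,
\end{equation}
where the sum is over sequences of types with $\sum n_i=n$ and $v_i\ne u_{i+1}$.

The gates are permutations, so each path of pieces of length $m$ lifts to $|\DD|^m$ disjoint paths of basis states. Above any one piece, these lifts pass through each data word exactly once. The symbol $[03]^\leftarrow$ occurs in at most one piece of a given type, and only if $u=0$. Likewise $[14]^\rightarrow$ occurs in at most one piece of a given type, and only if $v=4$.

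For an incomplete type, then, at most one piece can carry a loop. If there is such a piece, exactly $|\II||\DD|^{m-1}$ or $|\FF||\DD|^{m-1}$ of the lifts through it carry the loop. Hence $W(m,u,v)$ does not depend on the gates, and equals its value $W_0(m,u,v)$ for the null system. For the complete type, exactly $\nu_m$ lifts carry both loops, so
\begin{align*}
W(m,0,4)&=|\DD|^m\phi_{00}+|\DD|^{m-1}\big(|\II|(\phi_{10}-\phi_{00})+|\FF|(\phi_{01}-\phi_{00})\big)+\kappa_m\nu_m\\
&=W_0(m,0,4)+\kappa_m\nu_m\,.
\end{align*}

Substitute this in (\ref{pieces}) and expand the product. No right level is $0$ and no left level is $4$, so a complete piece places no restriction on its neighbours. If the summand $\kappa_m\nu_m$ is chosen for $i$ of the pieces, the remaining $i+1$ stretches are thus arbitrary, possibly empty, sequences of types weighted by $W_0$. This proves (\ref{renewaleq}).

Finally, each $\kappa_m$ and $W_0(m,u,v)$ has been expressed using traces of exponentials of matrices of size $O(m^2)$ and bounded norm. These are computable in polynomial time, and (\ref{pieces}) is then evaluated by recursion on the length and the last level.
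\end{proof}

\begin{cor}\label{root}
If some $\nu_n$ is non-zero then $\lambda>\lambda_0$, and $1/\lambda$ is the unique solution in $(0,1/\lambda_0)$ of
\begin{equation}\label{rooteq}
\Delta(z)\ZZ_0(z)=1\,.
\end{equation}
For every sweep system,
\begin{equation}\label{gap}
e^{-\beta}\Delta(1/\lambda)\le1-\lambda_0/\lambda\le e^\beta\Delta(1/\lambda)\,.
\end{equation}
\end{cor}
\begin{proof}
If $\Delta=0$ then $\lambda=\lambda_0$, so suppose otherwise. By (\ref{fekete}), $(1-\lambda_0z)\ZZ_0(z)$ lies between $e^{-\beta}$ and $e^\beta$ for $0\le z<1/\lambda_0$. Thus $\Delta\ZZ_0$ increases strictly from $0$ to $\infty$ on this interval. All coefficients in (\ref{renewaleq}) are non-negative, so the solution of (\ref{rooteq}) is the radius of convergence of $\ZZ$, which is $1/\lambda$. Inserting the bounds on $\ZZ_0$ in (\ref{rooteq}) gives (\ref{gap}).
\end{proof}

\subsection{Counting computations}

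\begin{prop}\label{simulation}
Let $\chi(m)$ be the number of accepting paths on input $1^m$ of a nondeterministic multitape Turing machine with running time $O(m^e)$, where $e\ge1$ is an integer. There is a sweep system whose counts have the form
\begin{equation}\label{countform}
\nu_n=\tfrac12\,8^{n-1}\big(c_1c_2^{\,n-2}+a_n\big)\,,\qquad0\le a_n\le c_2^{\,n}\,,
\end{equation}
with positive integers $c_1,c_2$ and integers $a_n$, such that $a_{p(m)}=\chi(m)$ for a polynomial time computable function $p(m)=O(m^e)$.
\end{prop}
\begin{proof}
We pass through the following model. A \emph{stack machine} has $s$ stacks over a finite alphabet $\Sigma$, and a finite set $\PP$ of instructions with a successor relation. For each stack, an instruction either pushes a specified symbol, pops a specified symbol, or does nothing. There is an initial instruction $\iota_*$ which does nothing, and a non-empty set $\PP_+\not\ni\iota_*$ of accepting instructions. Let $a_n$ count the sequences of successive instructions $\iota_1=\iota_*,\iota_2,\ldots,\iota_n$ with $\iota_n\in\PP_+$ which can be executed from empty stacks, meaning that every pop finds its specified symbol on top.

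A stack machine reads a top symbol by offering one pop for each symbol, so deterministic tests do not create extra sequences. Suppose the Turing machine halts within $cm^e$ steps. Our stack machine begins by pushing $m\ge1$ tokens, where $m$ is chosen nondeterministically. Using nested loops it prepares the input $1^m$ and a separate stack of $cm^e$ tokens. It then simulates the Turing machine, with two stacks for each tape. Each simulated step uses the same number of instructions and removes one token, and the simulation idles once the Turing machine has halted. When the tokens run out, it executes one accepting instruction if the Turing machine has accepted, and stops. All accepting sequences with a given $m$ have the same length $p(m)=O(m^e)$, which is strictly increasing in $m$. Hence $a_{p(m)}=\chi(m)$.

Now consider any stack machine, and let $\bot\notin\Sigma$. The data symbols are
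$$
(\iota,\xi,\rho,\rho',\pi)\in\PP\times(\Sigma\cup\{\bot\})^s\times\mathbb F_2^3\,.
$$
The set $\II$ consists of the single symbol $(\iota_*,\bot^s,0,0,0)$, and $\FF$ is defined by $\iota\in\PP_+$ and $\pi=0$. The gates are as follows.
\begin{itemize}
\item[$g_{\rm a}$:] Exchange the bits $\pi$, then add $\rho y$ to $\pi$ on the right site, using that site's bit $\rho$. Here $y=0$ if the right instruction is a successor of the left one and the right vector $\xi$ lists the symbols which it pushes, with $\bot$ for the other stacks. Otherwise $y=1$.
\item[$g_{\rm l}$:] Exchange $(\iota,\rho,\rho',\pi)$, together with the components of $\xi$ for the stacks on which the instruction originally on the right pushes.
\item[$g_{\rm t}$:] Add $\rho'y'$ to $\pi$. Here $y'=0$ if every symbol popped by $\iota$ equals the corresponding component of $\xi$, and otherwise $y'=1$.
\item[$g_{\rm r}$:] Exchange $(\iota,\rho,\rho',\pi)$, together with the components of $\xi$ for the stacks on which the instruction originally on the left pops.
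\end{itemize}
Each gate is invertible, since the information which controls it can be read from its output.

Take a data word with first symbol in $\II$, and use subscripts for its initial entries. In round $t$ the triple $(\iota_t,\rho_t,\rho_t')$ is carried to site $1$ and back, and all other such triples return to their places. The bit $\pi_1=0$ accompanies the head throughout. At the end, site $n$ therefore holds $\iota_n$ and the bit
\begin{equation}\label{parity}
\sum_{t=2}^n(\rho_ty_t+\rho_t'y_t')\,,
\end{equation}
where $y_t,y_t'$ are the results of the tests in round $t$. These depend only on the initial instructions and vectors $\xi$.

Suppose that every $y_t$ is zero. We claim that after round $t$, if no pop has yet failed, the $i^{th}$ components of $\xi$ on sites $1,\ldots,t$ list the $i^{th}$ stack from the top, followed by $\bot$, followed by irrelevant symbols. This holds initially, with $t=1$. A push in round $t$ brings the new symbol from site $t$ to site $1$ and shifts the others to the right. A pop tests site $1$, takes its symbol to site $t$, and shifts the others to the left. The claim follows by induction, and shows that the first failed pop, including a pop from an empty stack, gives $y_t'=1$.

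Thus all tests vanish precisely when the instructions form an executable sequence and the vectors $\xi_t$ are the ones it prescribes. In that case (\ref{parity}) is zero for all $8^{n-1}$ choices of the bits on sites $2,\ldots,n$. In every other case it is zero for exactly half of them. The number of choices of instructions and vectors with $\iota_n\in\PP_+$ is $c_1c_2^{\,n-2}$, where $c_1=|\PP_+|(|\Sigma|+1)^s$ and $c_2=|\PP|(|\Sigma|+1)^s$. This gives (\ref{countform}).
\end{proof}

\section{The complexity of the free energy}

We begin with the upper bound, and with the lower bound which matches it when $d$ is part of the input.

\begin{theorem}\label{upper}
For every rational $\beta>0$, the free energy problem can be solved in time $\exp(O(\Lambda(d,k)))$. In particular it can be solved in time $(dk)^{O(\sqrt{k/\log k})}$, and for fixed $d$ in time $\exp(O(\sqrt k))$.
\end{theorem}
\begin{proof}
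By Proposition \ref{ratio}, (\ref{fekete}) and the bound $\lambda\ge e^{-\beta}$, the number $-\beta^{-1}\log(dZ_{n+1}/Z_n)$ is within $2^{-k-1}$ of $f_\beta(h)$ for $n=\lceil Ck\rceil$. Since $Z_n\ge e^{-\beta n}$, it suffices to know $Z_n$ and $Z_{n+1}$ to within $2^{-k'}$, where $k'\ge n+1$ is a sufficiently large constant multiple of $k$. Lemma \ref{truncation} and Proposition \ref{dp} supply these values, and $\Lambda(d,k')=O(\Lambda(d,k))$.
\end{proof}

\begin{theorem}\label{eth}
Under ETH, for no rational $\beta>0$ can the free energy problem be solved in time $(dk)^{o(\sqrt{k/\log k})}$. This holds even if $d\le k^2$ and all entries of $h$ belong to $\{0,-1/4\}$.
\end{theorem}
\begin{proof}
Take a simple graph with vertex set $V$ of size $n^2$, where $n$ is large. Let $\DD=V\times\mathbb Z/n^2\mathbb Z$, and call the second component the counter. Let $\II$ and $\FF$ be the sets where the counter equals $0$ and $\binom n2$ respectively. The gate $g_{\rm a}$ exchanges only the counters, $g_{\rm r}$ exchanges the two symbols, and $g_{\rm t}$ is the identity. The gate $g_{\rm l}$ exchanges the two symbols, then adds $1$ to the left counter if the two vertices are adjacent in the graph.

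The first counter travels with the head, and in round $t$ the $t^{th}$ vertex is compared once with each earlier vertex. So $\Gamma_m$ adds to this counter the number of adjacent pairs in the list of $m$ vertices. Consequently $\nu_m=0$ for $m<n$, and $\nu_n>0$ if and only if the graph has a clique of size $n$.

Recall that $d=17n^4$ and $e^{-\beta}\le\lambda\le e^\beta$. If there is a clique then
$$
\Delta(1/\lambda)\ge(17e^\beta n^4)^{-n}\mu_n\,,
$$
while if there is none then (\ref{tail}) gives
$$
\Delta(1/\lambda)\le\sum_{m>n}\kappa_me^{\beta m}\le n^{-7n}\mu_n\,.
$$
By (\ref{gap}), the difference $f_\beta(h_0)-f_\beta(h)=\beta^{-1}\log(\lambda/\lambda_0)$ is at least $n^{-5n}\mu_n$ in the first case, and at most $n^{-6n}\mu_n$ in the second. By Lemma \ref{weights} the cases are distinguished by $k=\lceil Cn^2\log n\rceil$ bits of the two free energies.

Both interactions can be written down in time polynomial in $n$, and $d\le k^2$. Since $dk=n^{O(1)}$ and $\sqrt{k/\log k}=O(n)$, an algorithm with the stated running time would decide the existence of a clique in time $n^{o(n)}$. This contradicts Lemma \ref{lmslemma}.
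\end{proof}

We now fix the interaction as well as the temperature, so that the free energy is a single real number.

\begin{theorem}\label{fixed}
Let $\chi$ and $e$ be as in Proposition \ref{simulation}. There is an interaction $h$, with $\|h\|\le1$ and entries in $\{0,-1/4\}$, such that for every fixed rational $\beta>0$ the integer $\chi(m)$ can be computed in time polynomial in $m$ from $O(m^{2e}\log m)$ bits of $f_\beta(h)$.
\end{theorem}
\begin{proof}
Take the sweep system of Proposition \ref{simulation}. In this proof constants may depend on it. Put $z=1/\lambda=d\exp(\beta f_\beta(h))$ and
$$
w_n=\tfrac12\,8^{n-1}\kappa_n(z/d)^n\,.
$$
The counts are non-zero, so $\lambda_0z<1$ by Corollary \ref{root}. Combining (\ref{rooteq}) with (\ref{countform}) gives
\begin{equation}\label{digits}
\sum_{n\ge2}w_na_n=\Phi\,,\qquad\text{where}\quad\Phi=\frac1{\ZZ_0(z)}-\sum_{n\ge2}c_1c_2^{\,n-2}w_n\,.
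\end{equation}

Both series in the definition of $\Phi$ converge geometrically on a fixed neighbourhood of $z$, and $\ZZ_0\ge1$ on the positive real axis. Hence $\Phi$ and all the $w_n$, regarded as functions of $z$, are uniformly Lipschitz on such a real neighbourhood. By the last part of Proposition \ref{renewal}, $k$ bits of $f_\beta(h)$ yield each of $\Phi,w_2,\ldots,w_n$ to within $C2^{-k}$, in time polynomial in $n$ and $k$.

We have $w_n\ge C^{-n}\mu_n$ and $0\le a_n\le c_2^{\,n}$. By (\ref{tail}) there is $n_0$ such that
$$
0\le\sum_{i>n}w_ia_i<w_n/4\qquad\text{for all }n\ge n_0\,.
$$
For these $n$, (\ref{digits}) shows that the integer $a_n$ is within $1/4$ of
\begin{equation}\label{round}
\frac1{w_n}\Big(\Phi-\sum_{i=2}^{n-1}w_ia_i\Big)\,.
\end{equation}
The finitely many $a_i$ with $i<n_0$ are built into the algorithm, and the others are recovered in succession by rounding (\ref{round}). The numerical error in (\ref{round}) is at most $C^n2^{-k}\mu_n^{-2}$. By Lemma \ref{weights} there is $k=O(n^2\log n)$ for which this error is less than $1/4$ at every stage up to the $n^{th}$. Taking $n=p(m)$ gives $\chi(m)$.
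\end{proof}

\begin{cor}\label{dichotomy}
There is an interaction $h_*$, with entries in $\{0,-1/4\}$, such that for every rational $\beta>0$ the following are equivalent:
\begin{itemize}
\item[(i)] for each fixed $d$, the free energy problem can be solved in time polynomial in $k$;
\item[(ii)] $k$ bits of $f_\beta(h_*)$ can be computed in time polynomial in $k$;
\item[(iii)] $\SP\subseteq\mathsf{FP}$.
\end{itemize}
Moreover, suppose that for some rational $\beta>0$ and each fixed $d$ the free energy problem can be solved in time $\exp(o(\sqrt{k/\log k}))$. Then the accepting paths of every linear time nondeterministic Turing machine on input $1^m$ can be counted in time $2^{o(m)}$, and consequently
$$
\mathsf{NTIME}(2^n)\subseteq\mathsf{DTIME}\big(2^{o(2^n)}\big)\,.
$$
\end{cor}
\begin{proof}
Obtain $h_*$ by applying Theorem \ref{fixed} to a $\SP$-complete function. Then (i) implies (ii), and (ii) implies (iii).

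Assume (iii) and fix $d$. As in the proofs of Theorem \ref{upper} and Lemma \ref{truncation}, it suffices to compute $\Tr H_{[1,n]}^m$ for $n,m=O(k)$. As a polynomial in the $d^4$ entries of $h$,
$$
\Tr H_{[1,n]}^m=\sum_{|\alpha|=m}c(n,\alpha)\,h^\alpha\,,
$$
and this sum has polynomially many terms. The coefficient $c(n,\alpha)$ counts closed sequences of $m$ transitions between basis states, each made at a specified bond, in which the entries of $h$ are used with multiplicities $\alpha$. Such a sequence can be guessed and checked in polynomial time. The tuple $(n,\alpha)$ has a fixed number of entries, each $O(k)$, so a pairing function encodes it as one integer of size $k^{O(1)}$. The coefficients are therefore values of a single function in $\SP$ at polynomially bounded arguments, and (i) follows.

For the last statement apply Theorem \ref{fixed} with $e=1$, noting that $\sqrt{k/\log k}=O(m)$ when $k=O(m^2\log m)$. The inclusion follows on encoding a binary string $x$ as $1^m$, where $m$ has binary expansion $1x$.
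\end{proof}

\begin{cor}\label{undecidable}
For every rational $\beta>0$, it is undecidable whether two given interactions $h,h'$, of the same local dimension and with entries in $\{0,-1/4\}$, satisfy $f_\beta(h)=f_\beta(h')$.
\end{cor}
\begin{proof}
Given a deterministic Turing machine, construct a stack machine which simulates it on the empty input and accepts if it halts. Let $h$ come from the sweep system constructed for this stack machine in the proof of Proposition \ref{simulation}. Let $h'$ come from the same instructions with the empty successor relation. The two systems have the same null system, and their counts are given by (\ref{countform}) with the same $c_1,c_2$. For $h'$ every $a_n$ is zero. By Corollary \ref{root}, the free energies are equal if every $a_n$ is also zero for $h$, and are different otherwise. So they are equal precisely when the Turing machine does not halt.
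\end{proof}

\begin{remark}
For fixed $d$, the coefficients $c(n,\alpha)$ form advice of polynomial length for the free energy problem. It therefore cannot be $\mathsf{NP}$-hard unless $\mathsf{NP}\subseteq\mathsf P/\mathrm{poly}$ (compare \cite{liss} for ground states), which is why the hypotheses in Corollary \ref{dichotomy} concern unary inputs.

Two questions remain. For fixed $d$ there is a factor $\sqrt{\log k}$ between the exponents in Theorem \ref{upper} and Corollary \ref{dichotomy}, and we do not know which is correct. Also, the local dimension of $h_*$ is a large constant, so our lower bounds do not cover nearest neighbour chains of qubits.
\end{remark}

\end{document}
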